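\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Second order elliptic systems in three variables]{Plane Curves and the Homotopy Classification of Second Order Elliptic Systems in Three Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Gelfand's homotopy classification problem for real elliptic systems of three second order equations in three variables. There are exactly four classes, and each contains a Lam\'e system. For any larger number of equations, we prove that the same two invariants are complete after one Laplace equation is adjoined. As a consequence, they are complete for block triangular systems of every size.
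\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

The principal symbol of a system of $N$ linear differential equations of order $m$ for $N$ functions of $n$ variables is, at each point, an $N\times N$ matrix of forms of degree $m$. The system is elliptic if this matrix is invertible on $\R^n\setminus\{0\}$. Elliptic symbols form an open subset of a finite dimensional vector space, and Gelfand \cite{Gelfand} asked for its connected components. Systems in the same component are called homotopic.

The problem contains two questions. The first is topological: a symbol gives a continuous map from a sphere to $\GL_N$, even or odd according to $m$, and one has to list the homotopy classes of such maps. The second is algebraic: one has to decide whether a continuous homotopy can be replaced by a homotopy of polynomial matrices of the same degree and size. Polynomial approximation does not answer the second question, because it raises the degree.

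In two variables the problem is well understood. Bojarski \cite{Bojarski} treated two equations of second order, and general plane systems were classified by Frolov \cite{Frolov} and by Le Khyu Zien and Shevchenko \cite{LS}. In more variables there are results for special families; see for example Chernomaz \cite{Chernomaz}, and Uss \cite{Uss} for analogues of the Cauchy--Riemann system. We know of no earlier classification of real second order systems of three or more equations in three variables.

\subsection{Motivation}

Three equations of second order in three variables is the format of linear elasticity. The basic examples are the Lam\'e systems
\[
\mu\,\Delta u+(\nu-\mu)\operatorname{grad}\operatorname{div}u=0,\qquad \mu\nu\neq0.
\]
They fall into four homotopy classes, according to the signs of $\mu$ and $\nu$. A general system of this format has $54$ coefficients, and the question is whether it can lie in a fifth class.

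We approach the question by enlarging the space of systems. The determinant of an elliptic symbol defines a plane curve without real points, and the cokernel is a real line bundle when the curve is smooth. The space of all such curves and line bundles is connected. The line bundles that do not come from second order systems form a divisor, which we call the wall. At a general point of the wall, a pressure and a divergence constraint appear, as in the incompressible limit of elasticity. For three equations, we analyze the wall by means of a real plane cubic. For more equations, we show that one additional Laplace equation is enough to go around the wall.

Several ingredients are classical. For the relation between matrices of forms and line bundles we refer to Beauville \cite{Beauville} and, over $\R$, to Vinnikov \cite{Vinnikov}. Resolutions of the shape used here occur in the study of moduli of plane sheaves \cite{LePotier}, \cite{DM}. Moving along a path of smooth positive forms is Hilbert's method \cite{Hilbert}. Treating the pressure as an extra unknown near the incompressible limit is the mixed formulation of elasticity \cite{Herrmann}.

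\subsection{Main results}

Let $\cE_N$ be the space of $N\times N$ matrices $A$ of real quadratic forms in $\xi=(\xi_1,\xi_2,\xi_3)$ such that $\det A(\xi)\ne0$ for all $\xi\in\R^3\setminus\{0\}$. Let $q=|\xi|^2$ be the symbol of the Laplacian. For $N\geq3$ there are two homotopy invariants. One is the sign $\sgn A$ of the determinant. The other is the class
\[
w(A)\in\pi_1(\GL_N^+(\R))=\mathbb Z/2
\]
of the loop
\begin{equation}\label{loop}
\theta\longmapsto A(\cos\theta,\sin\theta,0)\,A(1,0,0)^{-1},\qquad 0\le\theta\le\pi.
\end{equation}

\begin{theorem}[=Theorem \ref{thm:three}]
The space $\cE_3$ has exactly four connected components. They are distinguished by $\sgn$ and $w$, and they contain the symbols of
\[
\Delta,\qquad -\Delta,\qquad \Delta-2\operatorname{grad}\operatorname{div},\qquad -\Delta+2\operatorname{grad}\operatorname{div}.
\]
\end{theorem}

For larger systems we add a single equation, whatever the value of $N$.

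\begin{theorem}[=Theorem \ref{thm:one}]
Let $N\ge3$ and $A,B\in\cE_N$. Then $A\oplus q$ and $B\oplus q$ are homotopic in $\cE_{N+1}$ if and only if $\sgn A=\sgn B$ and $w(A)=w(B)$.
\end{theorem}

Call $A$ \emph{reducible} if $gAh$ is block triangular, with two nonempty square diagonal blocks, for some $g,h\in\GL_N(\R)$. For these systems no equation has to be added.

\begin{theorem}[=Theorem \ref{thm:reducible}]
Let $N\ge3$. Two reducible systems in $\cE_N$ are homotopic if and only if they have the same $\sgn$ and the same $w$.
\end{theorem}

For $N\ge4$ these results fall short of a full classification: we do not know whether every component of $\cE_N$ contains a reducible system. We do not treat orders other than two.

Section \ref{sec:systems} introduces the invariants and the augmented systems that fill in the wall. In Section \ref{sec:curves}, we use line bundles to join any two systems by a path of augmented systems. Section \ref{sec:three} describes the wall and classifies systems of three equations. Section \ref{sec:any} treats systems of any size. Appendix \ref{sec:appendix} contains the dimension counts needed in Section \ref{sec:curves}.

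\section{Elliptic systems}\label{sec:systems}

\subsection{Definition}

Let $R=\R[\xi_1,\xi_2,\xi_3]$, and let $R_d$ be the space of forms of degree $d$. Vectors are columns. We identify a system with its symbol, and write $A\sim B$ if $A$ and $B$ lie in the same component of $\cE_N$.

For $N\geq 3$, formula \eqref{loop} defines $w$ for every continuous even map $S^2\to\GL_N(\R)$. It is invariant under homotopy of even maps, additive under products, and zero on constants. In particular,
\[
w(gAh)=w(A),\qquad w(A\oplus q)=w(A)
\]
for $g,h\in\GL_N(\R)$.

\begin{lemma}\label{lem:reflection}
Let $b:\R^3\to\R^N$ be an injective linear map. Then the even map $\xi\mapsto I-2b(\xi)b(\xi)^T/|b(\xi)|^2$ has $w=1$.
\end{lemma}

\begin{proof}
The vector $b(\cos\theta,\sin\theta,0)$ stays in a fixed plane and turns through the angle $\pi$. Hence the loop \eqref{loop} is one full rotation of this plane.
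\end{proof}

The Lam\'e symbol
\[
L_{\mu,\nu}=\mu qI+(\nu-\mu)\xi\xi^T
\]
has eigenvalues $\mu,\mu,\nu$ on $S^2$. It is homotopic to one of the four symbols $L_{\pm1,\pm1}$, and $\sgn L_{\mu,\nu}$ is the sign of $\nu$. By Lemma \ref{lem:reflection}, $w(L_{\mu,\nu})=1$ exactly when $\mu\nu<0$. So these four symbols are pairwise non-homotopic.

\begin{conv}\label{conv}
We use two general position facts without further comment. A path in a smooth semialgebraic manifold can be moved off a closed semialgebraic subset of codimension at least two by a small perturbation, fixing any endpoint that is outside the subset. A path in a real analytic manifold can be uniformly approximated by real analytic paths.
\end{conv}

\subsection{Augmented systems}

\begin{definition}
An \emph{augmented system} of type $(N,k)$ is a real square matrix
\[
M=\begin{pmatrix}A&b\\ c&e\end{pmatrix},
\]
where $A$ is an $N\times N$ matrix of quadratic forms, $b$ and $c$ are matrices of linear forms, and $e$ is a constant $k\times k$ matrix. Its determinant is a form of degree $2N$. We call $M$ \emph{elliptic} if $\det M$ has no zero in $\R^3\setminus\{0\}$, and \emph{smooth} if $\det M=0$ is a nonsingular complex plane curve of degree $2N$.
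\end{definition}

If $e$ is invertible, eliminating the last $k$ unknowns gives the second order system
\[
M^\flat=A-be^{-1}c,\qquad \det M=\det e\cdot\det M^\flat .
\]
Thus $M^\flat\in\cE_N$ when $M$ is elliptic.

We regard $M$ as a map of graded $R$-modules
\[
P_1=R(-2)^N\oplus R(-1)^k\longrightarrow P_0=R^N\oplus R(-1)^k.
\]
Two augmented systems are \emph{equivalent} if they differ by graded automorphisms of $P_0$ and $P_1$. Explicitly,
\[
M'=\begin{pmatrix}g&*\\0&g'\end{pmatrix}M\begin{pmatrix}h&0\\ *&h'\end{pmatrix},
\]
where the diagonal blocks are constant and invertible and the starred blocks are linear. Equivalence preserves ellipticity and smoothness. The constant block of $M'$ is $g'eh'$, and if $e$ is invertible then
\begin{equation}\label{gauge}
(M')^\flat=gM^\flat h.
\end{equation}

\begin{lemma}\label{lem:unique}
Two elliptic augmented systems of the same type are equivalent if their cokernels are isomorphic as graded $R$-modules.
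\end{lemma}

\begin{proof}
Both maps are injective, so they are free resolutions of the same module. Every graded free resolution is the direct sum of the minimal one and complexes $R(-j)\xrightarrow{1}R(-j)$; see \cite[Section 20.1]{Eisenbud}. The number of summands with each twist is determined by $P_0$, so the two resolutions are isomorphic.
\end{proof}

\section{Preliminaries on plane curves}\label{sec:curves}

In this section $N\ge2$ and $k=3N$.

\subsection{Line bundles on curves without real points}

Let $\mathcal P\subset R_{2N}$ be the set of positive definite forms $f$ such that the complex curve $C_f=\{f=0\}$ is nonsingular. Put $n=N(N-1)$. The genus of $C_f$ is $g_C=(2N-1)(N-1)$, so
\[
2n=g_C-1+N.
\]
Consider the manifold
\[
Y=\{D=(f,p_1,\dots,p_n): f\in\mathcal P,\ p_i\in C_f\}.
\]
Each $D\in Y$ gives a line bundle
\[
F_D=\mathcal O_{C_f}\Big(\sum_{i=1}^n(p_i+\bar p_i)\Big),
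\]
which is defined over $\R$ and has $\chi(F_D)=N$. Let $Y^\circ\subset Y$ be the open subset where
\begin{equation}\label{vanishing}
H^0(F_D(-1))=0,\qquad H^1(F_D)=0.
\end{equation}

\begin{proposition}\label{prop:connected}
The space $Y^\circ$ is path connected.
\end{proposition}

The proof is given in Appendix \ref{sec:appendix}.

\begin{remark}\label{rem:real}
Consider the $2n$-fold fibre power of the universal nonsingular plane curve of degree $2N$. Give it the real structure that conjugates all data and exchanges the $i$-th and $(n+i)$-th points. Then $Y$ is an open subset of its real locus, and the bundles $F_D$ come from an algebraic family defined over $\R$.
\end{remark}

\subsection{Resolutions}

For $D\in Y^\circ$, let $\Gamma_D$ be the graded $R$-module of real sections in $\bigoplus_jH^0(F_D(j))$.

\begin{lemma}\label{lem:resolution}
For $D\in Y^\circ$, the module $\Gamma_D$ is the cokernel of a smooth elliptic augmented system $M_D$ of type $(N,3N)$. Locally on $Y^\circ$, one can choose $M_D$ continuously. Every smooth elliptic augmented system of this type is equivalent to some $M_D$.
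\end{lemma}

\begin{proof}
Write $F=F_D$ and $\Gamma=\Gamma_D$. As a sheaf on $\mathbb P^2$, $F$ satisfies $H^1(F)=H^2(F(-1))=0$. By Castelnuovo--Mumford regularity \cite[Lecture 14]{Mumford}, $H^1(F(j))=0$ for $j\geq0$, and $R_1\otimes\Gamma_j\to\Gamma_{j+1}$ is onto for $j\geq1$. By \eqref{vanishing} and Riemann--Roch,
\[
\Gamma_j=0\quad(j<0),\qquad \dim\Gamma_j=N(2j+1)\quad(j\ge0).
\]
Bases of $\Gamma_0$ and $\Gamma_1$ therefore give a surjection
\[
P_0=R^N\oplus R(-1)^{3N}\longrightarrow\Gamma.
\]
Let $K$ be its kernel. Since $\Gamma$ is the full module of twisted sections of $F$, it has depth at least two. So $K$ is free by the Auslander--Buchsbaum formula. The Hilbert series of $\Gamma$ is $N(1-t^2)/(1-t)^3$. Hence that of $K$ is $(3Nt+Nt^2)/(1-t)^3$, and $K\cong P_1$. This gives $M_D$. Its determinant is a nonzero form of degree $2N$ vanishing on $C_f$, so it is a constant multiple of $f$.

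By Remark \ref{rem:real} and cohomology and base change, $\Gamma_0,\Gamma_1,\Gamma_2$ form vector bundles on $Y^\circ$, with continuous multiplication maps. Choose local frames of $\Gamma_0$ and $\Gamma_1$. Then $K_1$ and $K_2$ are kernels of surjective maps of vector bundles. A local frame of $K_1$, together with a lift of a local frame of $K_2/R_1K_1$, gives a continuous choice of $M_D$.

Conversely, let $M$ be smooth and elliptic, and let $f=\pm\det M\in\mathcal P$. A point where $M$ has corank at least two would be a singular point of $C_f$. Hence the cokernel sheaf $F$ of $M$ is a real line bundle on $C_f$. Its resolution shows that $F$ satisfies \eqref{vanishing}, that $h^0(F)=N$, and that the cokernel module of $M$ is the module of real twisted sections of $F$. In particular $\deg F=2n$. The divisor of a nonzero real section is invariant under conjugation and contains no real point. So it has the form $\sum(p_i+\bar p_i)$, and $F\cong F_D$ over $\R$ for some $D\in Y^\circ$. Now apply Lemma \ref{lem:unique}.
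\end{proof}

\subsection{Paths of augmented systems}

Let $\mathcal U$ be the open set of smooth elliptic augmented systems of type $(N,3N)$ whose constant block has corank at most one.

\begin{definition}
A \emph{good path} is a real analytic path $M_t$, $0\le t\le1$, in $\mathcal U$ whose constant blocks $e_0$ and $e_1$ are invertible. The finitely many $t$ with $\det e_t=0$ are its \emph{wall times}.
\end{definition}

\begin{proposition}\label{prop:path}
For any $A,B\in\cE_N$, there are $g,h\in\GL_N(\R)$ and a good path with
\[
M_0^\flat\sim A,\qquad M_1^\flat\sim gBh.
\]
\end{proposition}

\begin{proof}
The determinant of a general matrix of ternary quadratic forms defines a nonsingular curve. This follows from Bertini's theorem, because the determinant hypersurface is singular only along the matrices of corank at least two, which have codimension four. After perturbing $A$ and $B$, we may thus assume that $A\oplus I_k$ and $B\oplus I_k$ are smooth.

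By Lemma \ref{lem:resolution} they are equivalent to $M_D$ and $M_{D'}$ for some $D,D'\in Y^\circ$. Join $D$ to $D'$ using Proposition \ref{prop:connected}. Divide this path into finitely many arcs, on each of which the matrix can be chosen continuously. The two choices at a common endpoint are equivalent by Lemma \ref{lem:unique}. Applying one fixed equivalence on each arc, we obtain a path of smooth elliptic systems from $A\oplus I_k$ to a system equivalent to $B\oplus I_k$.

The condition that $e$ has corank at least two has codimension four. So a small perturbation of this path is good. The claim about its endpoint follows from \eqref{gauge}.
\end{proof}

\section{Classification of systems of three equations}\label{sec:three}

\subsection{The wall}

\begin{lemma}\label{lem:wall}
Let $t_*$ be a wall time of a good path. There is an elliptic augmented system
\begin{equation}\label{wall}
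\begin{pmatrix}A_*&b\\c&0\end{pmatrix}
\end{equation}
of type $(N,1)$ with the following properties. Put $A_\varepsilon=A_*-\varepsilon^{-1}bc$ for small $\varepsilon\ne0$.
\begin{enumerate}
\item The linear maps $b,c^T:\R^3\to\R^N$ are injective. In particular $N\geq3$.
\item We have $A_\varepsilon\in\cE_N$, and its homotopy class depends only on the sign of $\varepsilon$. For $t\neq t_*$ near $t_*$, we have $M_t^\flat\sim A_{\varepsilon(t)}$, where $\varepsilon(t)\to0$ as $t\to t_*$ and $\varepsilon(t)/\det e_t$ has constant sign.
\item $w(A_\varepsilon)\ne w(A_{-\varepsilon})$.
\end{enumerate}
Consequently, a good path with $N\geq3$ satisfies $w(M_0^\flat)=w(M_1^\flat)$ if and only if $\det e_0$ and $\det e_1$ have the same sign.
\end{lemma}

\begin{proof}
Constant changes of the last $k$ rows and columns do not affect $M^\flat$, and they multiply $\det e$ by a constant. So we may assume $e_{t_*}=\diag(0,I_{k-1})$. For $t$ near $t_*$, eliminate the last $k-1$ unknowns. This gives a continuous family $\overline M_t$ of elliptic systems of type $(N,1)$. Its constant entry $\varepsilon(t)$ is a positive multiple of $\det e_t$, and $\overline M_t^{\,\flat}=M_t^\flat$ for $t\ne t_*$. Let \eqref{wall} be $\overline M_{t_*}$.

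Its last row and column cannot vanish at a real $\xi\ne0$, which gives (1). A small ball around \eqref{wall} consists of elliptic systems, and its two halves $\varepsilon>0$ and $\varepsilon<0$ are convex. This gives (2).

For (3), write
\[
A_{-\varepsilon}=(I+b\gamma)A_\varepsilon,\qquad \gamma=2\varepsilon^{-1}cA_\varepsilon^{-1}.
\]
The sign of $\varepsilon\det A_\varepsilon$ is the sign of the determinant of \eqref{wall}, for either sign of $\varepsilon$. Hence $\det(I+b\gamma)=1+\gamma b<0$ on $S^2$. The continuous odd row vectors $\gamma$ on $S^2$ with $1+\gamma b<0$ form a convex set, which contains $-2b^T/|b|^2$. By Lemma \ref{lem:reflection}, $w(I+b\gamma)=1$.

Finally, (2) and (3) show that $w(M_t^\flat)$ changes exactly when $\det e_t$ changes sign.
\end{proof}

\subsection{Systems of Stokes type}

For $N=3$, the maps $b$ and $c^T$ are isomorphisms. After constant changes of rows and columns, \eqref{wall} takes the form
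\begin{equation}\label{stokes}
\begin{pmatrix}A&\xi\\ \xi^T&0\end{pmatrix}.
\end{equation}
For $A=qI$ this is the symbol of the Stokes system.

\begin{proposition}\label{prop:stokes}
Every elliptic system \eqref{stokes} can be joined, through elliptic systems of the same form, to the one with $A=qI$ or the one with $A=-qI$.
\end{proposition}

\begin{proof}
Write $Av=Sv+\kappa\times v$, where $S$ is symmetric and $\kappa\in R_2^3$. Let $\alpha=\kappa\cdot\xi$, a cubic form. For $\xi\in S^2$, let $S^\perp(\xi)$ be the restriction of the quadratic form $S(\xi)$ to the Euclidean plane $\xi^\perp$. Computing in an orthonormal basis containing $\xi$, we find that the determinant of \eqref{stokes} is
\[
-\big(\det S^\perp+\alpha^2\big).
\]
If $\det S^\perp+\alpha^2$ were negative everywhere, then $S^\perp$ would be indefinite everywhere. Its positive eigenspaces would form a line field on $S^2$, which is impossible. So ellipticity means
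\begin{equation}\label{ineq}
\det S^\perp+\alpha^2>0\quad\text{on }S^2.
\end{equation}

Call a pair $(S,\kappa)$ \emph{admissible} if $S^\perp$ is definite at every zero of $\alpha$ on $S^2$. Elliptic pairs are admissible. Conversely, by compactness, a path of admissible pairs satisfies \eqref{ineq} after $\kappa$ is multiplied by a large constant. Multiplying $\kappa$ by any constant at least one preserves \eqref{ineq}, and $(\pm qI,\kappa)$ is elliptic for every $\kappa$. It therefore suffices to join $(S,\kappa)$ to some $(\pm qI,\kappa')$ through admissible pairs.

The linear map $\kappa\mapsto\alpha$ is onto $R_3$. So we may assume that the cubic $\alpha=0$ is nonsingular. Its real locus in $\R\mathbb P^2$ has one or two components, and the sign of $S^\perp$ is constant on each. If only one sign occurs, the segment from $S$ to $qI$ or to $-qI$ is admissible and we are done.

Otherwise the real locus consists of a pseudo-line and an oval, with opposite signs. Replacing $A$ by $-A$, we may assume that the sign is positive on the pseudo-line. Put the cubic in real Weierstrass form, with its largest root at zero. In suitable real linear coordinates $x,y,z$, the form $\alpha$ is then a constant multiple of $\alpha_{\tau_0}$, where
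\[
\alpha_\tau=y^2z-x\big((x+mz)^2-\tau z^2\big),\qquad m>0,\quad 0<\tau_0<m^2 .
\]
For $-1\le\tau\le\tau_0$, the real zeros of $\alpha_\tau$ are of two kinds:
\begin{enumerate}
\item[(a)] the point $(0:1:0)$, and points $(x:y:1)$ with $x\ge0$;
\item[(b)] points $(x:y:1)$ with $x<0$. These satisfy $(x+m)^2\le\tau$ and $y^2\le2m\tau_0$.
\end{enumerate}
For $\tau=\tau_0$ these are the pseudo-line and the oval. For $\tau<0$ there are no zeros of the second kind.

Choose $\tau_0<\beta<m^2$ and a small $\delta>0$, and put
\[
Q=(x+mz)^2+\delta y^2-\beta z^2.
\]
For all $\tau\in[-1,\tau_0]$, the form $Q$ is positive at the zeros (a) and negative at the zeros (b). We now deform in three steps. First, move $S$ to $QI$ along a segment. Next, decrease $\tau$ from $\tau_0$ to $-1$, lifting the segment of cubics to a segment of vectors $\kappa$. Finally, move $QI$ to $qI$ along a segment. All three steps are admissible.
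\end{proof}

\subsection{Lam\'e systems as normal forms}

\begin{theorem}\label{thm:three}
The space $\cE_3$ has exactly four components. They contain the symbols $L_{\pm1,\pm1}$ and are distinguished by $\sgn$ and $w$.
\end{theorem}

\begin{proof}
By Section \ref{sec:systems}, it remains to show that each $A\in\cE_3$ is homotopic to a Lam\'e symbol. Every element of $\GL_3(\R)$ can be joined to $I$ or $-I$. So it suffices to prove this up to constant invertible factors on both sides.

Apply Proposition \ref{prop:path} with $B=qI$. If the path has no wall time, then $A\sim qgh$ and we are done. Otherwise, apply Lemma \ref{lem:wall} at the first wall time. Then $A\sim A_*-\varepsilon^{-1}bc$ for all small $\varepsilon$ of one sign. Up to constant factors, we may take $b=\xi$ and $c=\xi^T$.

Proposition \ref{prop:stokes} gives a path $A^s$, $0\leq s\leq1$, from $A_*$ to $\pm qI$ along which \eqref{stokes} is elliptic. By compactness,
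\[
\begin{pmatrix}A^s&\xi\\ \xi^T&\varepsilon\end{pmatrix}
\]
is elliptic for all $s$ when $|\varepsilon|$ is small. Eliminating the last unknown, we obtain
\[
A_*-\varepsilon^{-1}\xi\xi^T\ \sim\ \pm qI-\varepsilon^{-1}\xi\xi^T .
\]
The right side is a Lam\'e symbol.
\end{proof}

\section{Systems of any size}\label{sec:any}

In this section $N\geq3$.

\subsection{Positivity along a line}

To go around the wall, we will couple an augmented system to one Laplace equation. The next lemma provides the coupling.

\begin{lemma}\label{lem:coupling}
The good path in Proposition \ref{prop:path} can be chosen together with the following real data, depending continuously on $t$:
\begin{itemize}
\item a nonzero linear form $\ell$;
\item a vector $u=(u',u'')$ with $u'\in R_1^N$ and $u''\in\R^k$;
\item a vector $v=(v',0)$ with $v'\in R_1^N$.
\end{itemize}
For every $t$, these data satisfy:
\begin{enumerate}
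\item the function $\varphi=v^TM_t^{-1}u$ is positive on $S^2\cap\{\ell=0\}$;
\item the $k\times(k+1)$ matrix $(e_t,u'')$ has rank $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the set of $(M,p,r,\rho)$ with $M\in\mathcal U$, $0\neq p\in\C^3$ and $0\ne(r,\rho)\in\C^N\oplus\C^k$, such that
\[
M(p)\begin{pmatrix}r\\ \rho\end{pmatrix}=0.
\]
The curves $\det M=0$ form a smooth proper family over $\mathcal U$, and the kernel of $M$ is a line bundle on this family. Hence $\mathcal I\to\mathcal U$ is a fibre bundle, and the good path lifts to $\mathcal I$.

At every point of $\mathcal I$, the vectors $\re p$ and $\im p$ are independent, because $M$ is elliptic. Moreover $r\ne0$. Indeed, if $r=0$, then $e\rho=0$ and $b(p)\rho=0$. Since $e$ has corank at most one, we may scale $\rho$ to be real. Then $M(\re p)$ kills $(0,\rho)$, contradicting ellipticity.

When $\re p$ and $\im p$ are independent, evaluation at $p$ maps both $R_1$ and $R_2$ onto $\C$. If also $r\neq0$, the real linear map $M\mapsto M(p)(r,\rho)$ is therefore onto $\C^{N+k}$. So $\mathcal I$ is an open subset of a vector bundle over an open set of triples $(p,r,\rho)$. In particular, the locus where $\re r$ and $\im r$ are dependent has codimension $N-1\geq2$. We perturb the lifted path to a real analytic path avoiding this locus. Its projection still satisfies Proposition \ref{prop:path}.

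Now fix $t$. Let $\Pi$ be the real plane spanned by $\re p$ and $\im p$, and let $\ell(\xi)=\det(\re p,\im p,\xi)$. Define complex valued linear forms $\lambda$ and $\bar\lambda$ on $\Pi$ by
\[
\lambda=s_1+is_2,\quad \bar\lambda=s_1-is_2\qquad\text{at }\ \xi=s_1\re p+s_2\im p.
\]
Their complex linear extensions take the values $0$ and $2$ at $p$. The entries of
\[
M(\xi)\begin{pmatrix}r\\ \bar\lambda(\xi)\rho/2\end{pmatrix}
\]
are binary forms on $\Pi$. The first $N$ are quadratic, the last $k$ are linear, and all vanish at $p$. So this vector equals $\lambda U$, where $U$ has $N$ linear entries followed by $k$ constant entries. Put
\[
u=\re U,\qquad v'=\re(\bar\lambda r)=s_1\re r+s_2\im r.
\]
Extend the linear entries to $\R^3$ by orthogonal projection onto $\Pi$. All these data are continuous in $t$.

For real $\xi\in\Pi\setminus\{0\}$, the first $N$ entries of $M^{-1}u$ form the vector $\re(r/\lambda)=v'/|\lambda|^2$. Hence
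\[
\varphi=|v'|^2/|\lambda|^2>0,
\]
since $\re r$ and $\im r$ are independent. This proves (1).

Condition (2) is automatic except at the finitely many wall times, where it says that $u''$ is not in the image of $e_t$. We achieve this by adding to $u''$ a small general vector independent of $t$. By compactness, (1) is preserved.
\end{proof}

\subsection{Adding one Laplace equation}

\begin{theorem}\label{thm:one}
Let $A,B\in\cE_N$. Then $A\oplus q\sim B\oplus q$ if and only if $\sgn A=\sgn B$ and $w(A)=w(B)$.
\end{theorem}

\begin{proof}
The conditions are necessary, because adding $q$ changes neither invariant. Assume that they hold, and take a good path and data $\ell,u,v$ as in Lemma \ref{lem:coupling}. Since $w(A)=w(gBh)$, Lemma \ref{lem:wall} shows that $\det e_0$ and $\det e_1$ have the same sign $\sigma$.

Write $A_t,b_t,c_t,e_t$ for the blocks of $M_t$. For $\delta\geq0$, $a\in\R^k$ and $\eta\in\R$, consider the augmented system of type $(N+1,k+1)$
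\[
\widehat M_t=
\left(\begin{array}{cc|cc}
A_t&0&b_t&\delta u'\\
0&q&0&\ell\\ \hline
c_t&0&e_t&\delta u''\\
\delta v'^T&\ell&a^T&\eta
\end{array}\right),
\qquad
\widehat e_t=\begin{pmatrix}e_t&\delta u''\\ a^T&\eta\end{pmatrix}.
\]
We will choose the parameters so that $\widehat M_t$ is elliptic and $\widehat e_t$ is invertible for all $t$.

For $a=0$, taking the Schur complement of $M_t\oplus q$ gives
\begin{equation}\label{det}
\det\widehat M_t=\det M_t\cdot\big(\eta-\ell^2-\delta^2\varphi\big)\quad\text{on }S^2.
\end{equation}
By Lemma \ref{lem:coupling}(1) and compactness, we can fix $\delta>0$ with
\begin{equation}\label{positive}
\ell^2+\delta^2\varphi>0\quad\text{on }S^2\times[0,1].
\end{equation}
Then $\widehat M_t$ is elliptic for all $t$ when $(a,\eta)=0$, and hence for all $(a,\eta)$ in a fixed small ball.

By Lemma \ref{lem:coupling}(2), $\det\widehat e_t$ is a nonzero linear function of $(a,\eta)$ for every $t$. So the inequality $\sigma\det\widehat e_t<0$ defines an open half-space which varies continuously with $t$. For $t=0$ and $t=1$ it contains $(0,-1)$. By a partition of unity, there is a continuous choice $(a(t),\eta(t))$ in these half-spaces which equals $(0,-1)$ at both ends. Multiply it by a small positive constant, so that it lies in the ball above. Then $\widehat M_t^{\,\flat}$ is a path in $\cE_{N+1}$.

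It remains to identify its ends. For $t\in\{0,1\}$ we have $a=0$ and $\eta<0$. Let $\delta$ decrease to zero. The determinant $\det\widehat e_t=\eta\det e_t$ does not change. By \eqref{positive}, the function $\ell^2+\delta^2\varphi$ stays nonnegative, so $\widehat M_t$ stays elliptic by \eqref{det}. At $\delta=0$ we get
\[
\widehat M_t^{\,\flat}=M_t^\flat\oplus\big(q+\ell^2/|\eta|\big)\sim M_t^\flat\oplus q.
\]
Therefore $A\oplus q\sim gBh\oplus q$.

Comparing signs gives $\det g\det h>0$. If both determinants are positive, we join $g$ and $h$ to the identity. If both are negative, we write
\[
gBh\oplus q=\big(g\oplus(-1)\big)(B\oplus q)\big(h\oplus(-1)\big)
\]
and join the two outer factors to the identity.
\end{proof}

\subsection{Reducible systems}

\begin{theorem}\label{thm:reducible}
Two reducible systems in $\cE_N$ are homotopic if and only if they have the same $\sgn$ and the same $w$.
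\end{theorem}

\begin{proof}
By Theorem \ref{thm:three} we may assume $N\ge4$. Call a system \emph{standard} if it is homotopic to $A'\oplus q$ for some $A'\in\cE_{N-1}$. By Theorem \ref{thm:one}, standard systems are classified by $\sgn$ and $w$. So it suffices to prove that reducible systems are standard.

Every element of $\GL_N(\R)$ can be joined to $\diag(\pm1,1,\dots,1)$. Hence being standard is preserved by constant invertible factors. Scaling the off-diagonal block to zero, we are reduced to a direct sum $A\oplus B$. If either summand is homotopic to $q$ times a constant matrix, then the sum is standard. This covers a summand of size one.

Assume that neither summand has this property. Apply Proposition \ref{prop:path} to $B$ and $qI$. The path must have a wall time, so by Lemma \ref{lem:wall},
\[
B\sim B_\eta=B_*-\eta^{-1}b'c'
\]
for an elliptic system of the form \eqref{wall} with blocks $B_*,b',c'$, and for all small $\eta$ of one sign.

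Now apply Proposition \ref{prop:path} to $A$ and $qI$, and consider a wall time of this second path. In the notation of Lemma \ref{lem:wall}, we claim that
\begin{equation}\label{exchange}
A_\varepsilon\oplus B_\eta\sim A_{-\varepsilon}\oplus B_{-\eta}
\end{equation}
for all small nonzero $\varepsilon$ and $\eta$. Indeed, the direct sum of the two systems \eqref{wall}, with rows and columns reordered, is an elliptic augmented system of type $(N,2)$ with constant block zero. It stays elliptic when this block is replaced by any small $2\times2$ matrix. Multiplying $\diag(\varepsilon,\eta)$ by rotations joins it to its negative through small invertible matrices. Eliminating the last two unknowns along this path gives \eqref{exchange}.

We follow the second path, and use \eqref{exchange} whenever $\det e_t$ changes sign. At the other wall times the class of $M_t^\flat$ does not change, by Lemma \ref{lem:wall}(2). We conclude that
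\[
A\oplus B\sim qgh\oplus B_{\pm\eta}
\]
for some constant invertible $g,h$. The right side is standard.
\end{proof}

\appendix

\section{Dimension counts}\label{sec:appendix}

We prove Proposition \ref{prop:connected} in two steps.

\medskip
\noindent\emph{Step 1: $Y$ is connected.} The positive definite forms of degree $2N$ form an open convex cone. If such a form defines a singular curve, then it is singular at a nonreal point $p$ and at $\bar p$. Since $2N\geq4$, singularity at two given distinct points imposes six independent linear conditions. So the real forms singular at $p$ have real codimension six. The point $p$ depends on four real parameters. Hence the singular forms have codimension at least two in the cone, and $\mathcal P$ is connected. The map $Y\to\mathcal P$ is a fibre bundle with connected fibres $C_f^n$, so $Y$ is connected.

\medskip
\noindent\emph{Step 2: $Y\setminus Y^\circ$ has codimension at least $N$.} This set is closed and semialgebraic, by Remark \ref{rem:real} and semicontinuity. It suffices to bound its dimension in each fibre. Fix $C=C_f$, and consider the complex subvariety of $C^{2n}$ formed by the tuples whose associated line bundle $F$ violates \eqref{vanishing}.

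If $H^1(F)\neq0$, then the divisor is contained in a canonical divisor. Such tuples form a set of complex dimension at most
\[
g_C-1=2n-N.
\]
If $H^1(F)=0$ and $H^0(F(-1))\neq0$, then $F(-1)$ is effective of degree $2n-2N$. So $F$ depends on at most $2n-2N$ parameters, while $\dim|F|=N-1$. These tuples form a set of complex dimension at most $2n-N-1$.

The fibre $C^n$ of $Y$ is the real locus of $C^{2n}$ for the real structure in Remark \ref{rem:real}. It has real dimension $2n$, and it meets a complex subvariety of dimension $d$ in a set of real dimension at most $d$. This proves Step 2.

Since $N\ge2$, the two steps show that $Y^\circ$ is path connected. \qed

\begin{thebibliography}{99}

\bibitem{Beauville} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem{Bojarski} B. Bojarski, \emph{On the first boundary value problem for elliptic systems of second order in the plane}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astr. Phys. \textbf{7} (1959), 565--570.

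\bibitem{Chernomaz} V. N. Chernomaz, \emph{On the problem of the homotopy classification of elliptic systems with eight variables}, Differ. Uravn. \textbf{14} (1978), no. 5, 943--946.

\bibitem{DM} J.-M. Dr\'ezet and M. Maican, \emph{On the geometry of the moduli spaces of semi-stable sheaves supported on plane quartics}, Geom. Dedicata \textbf{152} (2011), 17--49.

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Frolov} P. A. Frolov, \emph{Connected components of real elliptic systems on the plane}, Dokl. Akad. Nauk SSSR \textbf{181} (1968), no. 6, 1350--1353.

\bibitem{Gelfand} I. M. Gelfand, \emph{On elliptic equations}, Russian Math. Surveys \textbf{15} (1960), no. 3, 113--123.

\bibitem{Herrmann} L. R. Herrmann, \emph{Elasticity equations for incompressible and nearly incompressible materials by a variational theorem}, AIAA J. \textbf{3} (1965), 1896--1900.

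\bibitem{Hilbert} D. Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem{LS} Le Khyu Zien and V. I. Shevchenko, \emph{Homotopy classification of Petrovskii elliptic systems of equations in the plane}, Dokl. Akad. Nauk SSSR \textbf{238} (1978), no. 1, 26--28.

\bibitem{LePotier} J. Le Potier, \emph{Faisceaux semi-stables de dimension 1 sur le plan projectif}, Rev. Roumaine Math. Pures Appl. \textbf{38} (1993), 635--678.

\bibitem{Mumford} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Annals of Mathematics Studies 59, Princeton University Press, 1966.

\bibitem{Uss} A. T. Uss, \emph{Homotopy classification of three- and four-dimensional analogs of the Cauchy--Riemann system}, Differ. Equ. \textbf{40} (2004).

\bibitem{Vinnikov} V. Vinnikov, \emph{Self-adjoint determinantal representations of real plane curves}, Math. Ann. \textbf{296} (1993), 453--479.

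\end{thebibliography}

\end{document}
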